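\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\arccosh}{arccosh}
\DeclareMathOperator{\sn}{sn}
\DeclareMathOperator{\cn}{cn}
\DeclareMathOperator{\dn}{dn}
\renewcommand{\Im}{\operatorname{Im}}

\title{An elementary evaluation of Mahler measures of elliptic modular surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the six identities of Brunault and Neururer between three-variable Mahler measures and $L$-values. Jensen's formula and Parseval's identity, applied to the areas of two plane ovals, lead directly to integrals that the Rogers--Zudilin substitution evaluates. The proof uses only classical facts about elliptic functions and modular forms, and every step can be checked by hand.
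\end{abstract}

\maketitle

\section{Introduction}

The (logarithmic) Mahler measure of a nonzero rational function $P\in\C(X_1,\ldots,X_n)$ is
\[
m(P)=\int_{[0,1]^n}\log|P(e^{2\pi it_1},\ldots,e^{2\pi it_n})|\,dt_1\cdots dt_n.
\]
Deninger \cite{Deninger} and Boyd \cite{Boyd1998} discovered that for $n=2$ it is often related to an $L$-value of the curve $P=0$. For $n=3$, Bertin \cite{Bertin} proved relations of this kind for K3 surfaces, by solving the Picard--Fuchs equation of a family of such surfaces and evaluating Eisenstein--Kronecker series at CM points. Brunault and Neururer \cite{BN} later treated the following models of elliptic modular surfaces:
\begin{align*}
P_1&=X+\frac1X+Y+\frac1Y+Z+\frac1Z-2,\\
P_2&=(X-1)^2(Y-1)^2-\frac{(Z-1)^4}{Z^2}XY,\\
P_3&=X+\frac1X+Y+\frac1Y-4Z-4,\\
P_4&=(X+Y+1)\Bigl(\frac1X+\frac1Y+1\Bigr)-Z,\\
P_5&=(X+Y+1)\Bigl(\frac1X+\frac1Y+1\Bigr)-2\Bigl(Z+\frac1Z\Bigr)-5,\\
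P_6&=(X+1)^2(Y+1)^2-2\frac{(Z+1)^4}{Z^3+Z}XY.
\end{align*}
In this article we give an elementary proof of their main result. For a form $f$ of level $N$ we write $\Lambda(f,s)=N^{s/2}(2\pi)^{-s}\Gamma(s)L(f,s)$.

\begin{thm}[{\cite[Theorem 1.1]{BN}}]\label{thm:main}
Let $f_8$, $f_{12}$ and $f_{16}$ be the newforms of weight $3$ with rational coefficients and of level $8$, $12$ and $16$ respectively. Then
\begin{align*}
m(P_1)&=4\Lambda(f_8,0), & m(P_2)&=8\Lambda(f_8,0),\\
m(P_3)&=\frac{7\zeta(3)}{\pi^2}+\log2, & m(P_4)&=\frac{7\zeta(3)}{\pi^2},\\
m(P_5)&=\frac32\Lambda(f_{12},0)+\frac{\log2}{2}, & m(P_6)&=4\Lambda(f_{16},0).
\end{align*}
\end{thm}

The first identity is Bertin's. The fourth is equivalent to Smyth's formula for $m(1+X+Y+Z)$, see \cite{Boyd1981}. For the last two we know of no earlier proof besides that of \cite{BN}.

The proof in \cite{BN} expresses the symbol $\{X,Y,Z\}$ through Beilinson's Eisenstein symbols and identifies the domain of integration with a Shokurov cycle, partly by numerical computation. It then deals with divergences and residues at the cusps, and concludes with the regulator formula of \cite{Brunault}. We need none of these steps. Jensen's formula writes each measure as the mean of a function of $|\cos a\cos b|$ or of $|1+X+Y|$. The relevant level curves of these two quantities are ovals, and each family of ovals is parametrised by a single elliptic function. The Fourier series of its logarithm gives the area of the oval, by Parseval's identity. Its values at special points give the function to be averaged. The four measures involving cusp forms thus become absolutely convergent integrals of a product of two Lambert series, and the other two are elementary integrals.

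Several ingredients are taken from earlier work. The plan of fibring over $Z$ and integrating from cusp to cusp is that of \cite{BN}. The substitution in Lemma \ref{lem:RZ} is due to Rogers and Zudilin \cite{RZ}; it was put in general form in \cite{Zudilin} and is also the basis of \cite{Brunault}. The two distributions that we compute are known. They appear in the work of Straub and Zudilin \cite{SZ} on Mahler measures and random walks, which builds on \cite{BSWZ}. Computing integrals of this type from theta products goes back to Bloch \cite{Bloch}, and Lemma \ref{lem:z} is an analytic form of Weill's theorem \cite{Weill} on Poncelet triangles. We prove what we use from these sources, and quote only standard facts on elliptic functions, modular forms and Dirichlet $L$-values.

In \S\ref{sec:Jensen} we eliminate the variable $Z$. In \S\ref{sec:Eisenstein} we prove the required identities between Eisenstein series. The two families of ovals are treated in \S\ref{sec:four} and \S\ref{sec:three}, and in \S\ref{sec:calculation} we deduce Theorem \ref{thm:main}.

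\section{Jensen's formula}\label{sec:Jensen}

Let $a$ and $b$ be independent, uniformly distributed angles. We write $\Prob$ and $\E$ for probability and expectation, and put
\[
C=|\cos a\cos b|,\qquad R=|1+e^{i(b+a)}+e^{i(b-a)}|.
\]

\begin{lem}\label{lem:Jensen}
We have
\begin{align*}
2m(P_1)=m(P_2)&=\E\arccosh(1+2C),\\
m(P_3)&=\log4+\tfrac12\,\E\log(1+C),\\
m(P_4)&=2m(1+X+Y+Z),\\
m(P_5)&=\log2+\E\bigl(1_{R<1}\arccosh\tfrac{5-R^2}{4}\bigr),\\
m(P_6)&=\log2+2\,\E\arccosh\bigl(C+\sqrt{1-C^2}\bigr).
\end{align*}
\end{lem}

\begin{proof}
Put $S=Z+1/Z$. If $w=\cosh\xi$, the roots of $S-2w$ are $e^{\pm\xi}$, so Jensen's formula gives
\begin{equation}\label{eq:Jensen}
m(S-2w)=|\operatorname{Re}\xi|=\arccosh\frac{|w+1|+|w-1|}{2}\qquad(w\in\C).
\end{equation}
This vanishes for $w\in[-1,1]$.

The point $(X,Y)=(e^{i(b+a)},e^{i(b-a)})$ is uniformly distributed on the torus. At this point
\[
P_1=S-2(1\pm2C),\quad P_3=-4(Z+1\pm C),\quad P_4=R^2-Z,\quad P_5=-2S+R^2-5,
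\]
where the two signs are equally likely and independent of $C$. Since $0\le R\le3$, the formulas for $P_1$ and $P_5$ follow from \eqref{eq:Jensen}. Those for $P_3$ and $P_4$ follow from $m(Z-w)=\log\max(1,|w|)$.

For $P_2$ we take $(X,Y)=(-e^{2ia},-e^{2ib})$, so that $|P_2|=|S-2-4C|\,|S-2+4C|$. For $P_6$ we take $(X,Y)=(e^{2ia},e^{2ib})$ and write $C=\cos\theta$ with $0\le\theta\le\pi/2$, so that
\[
|SP_6|=2\,|(S+2)^2-8C^2S|=2\,|S-2e^{2i\theta}|\,|S-2e^{-2i\theta}|.
\]
In both cases we conclude by \eqref{eq:Jensen}.
\end{proof}

\section{Eisenstein series}\label{sec:Eisenstein}

\subsection{Notation}

We regard modular forms as functions of $y>0$, where $\tau=iy$ and $q=e^{-2\pi y}$. The functions $\eta_d(y)=q^{d/24}\prod_{n\ge1}(1-q^{dn})$ satisfy
\begin{equation}\label{eq:eta}
\eta_d(y)=(dy)^{-1/2}\,\eta_{M/d}\Bigl(\frac1{My}\Bigr)\qquad(d\mid M).
\end{equation}
Let $\chi_3=(\frac{-3}{\cdot})$, $\chi_4=(\frac{-4}{\cdot})$ and $\chi_8=(\frac{8}{\cdot})$. The three newforms are the eta products \cite{Martin}
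\begin{gather*}
f_8=\eta_1^2\eta_2\eta_4\eta_8^2=q-2q^2-2q^3+O(q^4),\\
f_{12}=\eta_2^3\eta_6^3=q-3q^3+O(q^7),\qquad f_{16}=\eta_4^6=q-6q^5+O(q^9),
\end{gather*}
with characters $\chi_4\chi_8$, $\chi_3$ and $\chi_4$. By \eqref{eq:eta} we have $f_N(1/(Ny))=N^{3/2}y^3f_N(y)$, hence
\begin{equation}\label{eq:Lambda}
\Lambda(f_N,0)=\int_0^\infty f_N(y)\frac{dy}{y}=N^{3/2}\int_0^\infty f_N(y)\,y^2dy.
\end{equation}

For bounded sequences $\phi,\psi$ and an integer $\ell\ge0$ we define
\[
E_\ell^{\phi,\psi}(y)=\sum_{m,n\ge1}\phi(m)\psi(n)\,n^{\ell-1}q^{mn}.
\]
Besides the characters above we use the constant sequence $\one$, the indicator function $\chi_2$ of the odd integers, and
\[
\eps(n)=(-1)^{n-1},\qquad
\lambda(n)=\begin{cases}\chi_2(n)&\text{if }3\nmid n,\\-2\chi_2(n)&\text{if }3\mid n.\end{cases}
\]
For $N\in\{3,4\}$ we put $W_N=E_3^{\chi_N,\eps}$. We also put $\delta_n=q^{n/2}/(1+q^n)$. Since $\delta_m^2=\sum_{n\ge1}\eps(n)nq^{mn}$, we have
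\begin{equation}\label{eq:area}
\sum_{m\ge1}\frac{\chi_N(m)}{m}\,\delta_m^2=2\pi\int_y^\infty W_N(v)\,dv.
\end{equation}

\subsection{The Rogers--Zudilin substitution}

\begin{lem}\label{lem:RZ}
For bounded sequences $\phi,\psi$ and $M>0$ we have
\[
\int_0^\infty W_N(y)\,E_0^{\phi,\psi}\Bigl(\frac1{My}\Bigr)dy
=\int_0^\infty E_1^{\chi_N,\psi}(y)\,E_2^{\phi,\eps}\Bigl(\frac1{My}\Bigr)dy.
\]
\end{lem}

\begin{proof}
Replacing $y$ by $yn'/n$ shows that
\[
\frac{n^2}{n'}\int_0^\infty e^{-2\pi(mny+m'n'/(My))}dy=n\int_0^\infty e^{-2\pi(mn'y+m'n/(My))}dy.
\]
Multiply by $\chi_N(m)\eps(n)\phi(m')\psi(n')$ and sum over $m,n,m',n'\ge1$. The sum converges absolutely because $\int_0^\infty e^{-\alpha y-\beta/y}dy\le(2/\alpha)e^{-\sqrt{2\alpha\beta}}$.
\end{proof}

\subsection{Modular identities}

We recall three standard facts, see \cite[Chapters 3 and 4]{DS} and \cite[\S4.7]{Miyake}.
\begin{enumerate}
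\item[(a)] Let $\phi,\psi$ be primitive characters of conductors $N_1,N_2$ with $N_1N_2>1$, and let $\ell\ge1$ satisfy $\phi\psi(-1)=(-1)^\ell$. Up to an additive constant, $E_\ell^{\phi,\psi}$ belongs to $\mathcal M_\ell(\Gamma_0(N_1N_2),\phi\psi)$. The constant is zero if $N_1>1$ and $\ell N_2>1$. Also, $\sum_{d\mid M}c_dE_2^{\one,\one}(dy)$ belongs to $\mathcal M_2(\Gamma_0(M))$ if $\sum c_d=\sum c_d/d=0$.
\item[(b)] The Fricke involution exchanges the two characters of an Eisenstein series. We need only the case
\[
E_2^{\chi_8,\one}\Bigl(\frac1{8y}\Bigr)=\sqrt2\,y^2\bigl(1-2E_2^{\one,\chi_8}(y)\bigr),
\]
which is equivalent to the functional equation of $L(\chi_8,s)\zeta(s-1)$.
\item[(c)] By the valence formula, a form in $\mathcal M_3(\Gamma_0(M),\chi)$ is determined by its coefficients of $q^n$ for $n\le[\mathrm{SL}_2(\Z):\Gamma_0(M)]/4$.
\end{enumerate}

\begin{lem}\label{lem:Fricke}
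We have
\[
E_2^{\chi_8,\eps}\Bigl(\frac1{16y}\Bigr)=8\sqrt2\,y^2E_2^{\chi_2,\chi_8}(y),\qquad
E_2^{\lambda,\eps}\Bigl(\frac1{12y}\Bigr)=12y^2E_2^{\lambda,\eps}(y),
\]
and $E_2^{\lambda,\eps}\in\mathcal M_2(\Gamma_0(12))$.
\end{lem}

\begin{proof}
The first formula follows from (b), since
\begin{equation}\label{eq:old}
E_2^{\chi_8,\eps}(y)=E_2^{\chi_8,\one}(y)-4E_2^{\chi_8,\one}(2y),\qquad
E_2^{\chi_2,\chi_8}(y)=E_2^{\one,\chi_8}(y)-E_2^{\one,\chi_8}(2y).
\end{equation}
The Dirichlet series of $E_2^{\lambda,\eps}$ is $(1-2^{-s})(1-3^{1-s})(1-2^{2-s})\zeta(s)\zeta(s-1)$. Therefore
\[
E_2^{\lambda,\eps}(y)=\sum_{d\mid12}c_dE_2^{\one,\one}(dy),\qquad(c_1,c_2,c_3,c_4,c_6,c_{12})=(1,-5,-3,4,15,-12).
\]
This is modular by (a), and it equals $V'(y)/(2\pi)$ for $V=\sum(c_d/d)\log\eta_d$. The numbers $c_d/d$ change sign under $d\mapsto12/d$, so $V(y)+V(1/(12y))$ is constant by \eqref{eq:eta}. Differentiating gives the second formula.
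\end{proof}

\begin{lem}\label{lem:products}
We have
\begin{align*}
E_1^{\chi_4,\chi_2}(y)\,E_2^{\chi_2,\chi_8}(y)&=f_8(2y),\\
E_1^{\chi_4,\chi_8}(y)\,E_2^{\chi_2,\chi_8}(y)&=f_{16}(2y)-4W_4(4y),\\
E_1^{\chi_3,\chi_2}(y)\,E_2^{\lambda,\eps}(y)&=\tfrac14\bigl(f_{12}(y)-W_3(y)-W_3(2y)\bigr).
\end{align*}
\end{lem}

\begin{proof}
By (a), the series
\[
E_1^{\chi_N,\chi_2}(y)=E_1^{\chi_N,\one}(y)-E_1^{\chi_N,\one}(2y),\qquad W_N(y)=E_3^{\chi_N,\one}(y)-8E_3^{\chi_N,\one}(2y)
\]
are modular of level $2N$. Likewise $E_1^{\chi_4,\chi_8}$ has level $32$, and $E_2^{\chi_2,\chi_8}$ has level $16$ by \eqref{eq:old}. So the three identities are between forms of weight $3$, of levels $16$, $32$, $12$ and characters $\chi_4\chi_8$, $\chi_4$, $\chi_3$. By (c) it suffices to check them up to $q^6$, $q^{12}$ and $q^6$. The definitions give
\begin{align*}
E_2^{\chi_2,\chi_8}&=q-2q^3-4q^5+8q^7+7q^9-10q^{11}+O(q^{13}),\\
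E_1^{\chi_4,\chi_2}&=q+2q^5+O(q^7),\\
E_1^{\chi_4,\chi_8}&=q-2q^3+3q^9-2q^{11}+O(q^{13}),\\
W_4&=q-4q^2+8q^3+O(q^4),\\
E_2^{\lambda,\eps}&=q-2q^2+q^3-4q^4+6q^5+O(q^6),\\
E_1^{\chi_3,\chi_2}&=q-q^2+q^3+q^4+O(q^6),\\
W_3&=q-5q^2+9q^3-11q^4+24q^5-45q^6+O(q^7).
\end{align*}
To the required order, both sides of the three identities are respectively
\[
q^2-2q^4-2q^6,\qquad q^2-4q^4+16q^8-6q^{10}-32q^{12},\qquad q^2-3q^3+4q^4-6q^5+9q^6.\qedhere
\]
\end{proof}

\section{The level curves of $C$}\label{sec:four}

In this section we use Jacobi's elliptic functions of nome $q$, with the usual notation $k,k',K,K'$. Thus $K'/K=2y$, the modulus $k'$ increases from $0$ to $1$ with $y$, and $y\mapsto1/(4y)$ exchanges $k$ and $k'$. With $u=2Kt/\pi$, we have the classical formulas \cite[Chapter XXII]{WW}
\begin{gather}
k\cn u=\frac{2\pi}{K}\sum_{n\text{ odd}}\delta_n\cos nt\quad(|\Im t|<\pi y),\qquad \dn u\,\dn(u+K)=k',\label{eq:Jacobi}\\
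k\sn^2\frac{iK'}2=-1,\qquad k\sn^2\frac{K+iK'}2=k+ik'.\label{eq:half}
\end{gather}

\begin{prop}\label{prop:four}
We have $\Prob(C\ge k')=32\int_y^\infty W_4(v)\,dv$, and
\[
\arccosh(1+2k')=4E_0^{\chi_8,\chi_2}\Bigl(\frac1{16y}\Bigr),\qquad
\arccosh(k+k')=2\sqrt2\,E_0^{\chi_8,\chi_8}\Bigl(\frac1{16y}\Bigr).
\]
\end{prop}

\begin{proof}
All three formulas come from the series
\[
A(t)=4\sum_{n\text{ odd}}\frac{\delta_n}{n}\sin nt.
\]
By \eqref{eq:Jacobi} we have $dA/du=k\cn u$. Comparing logarithmic derivatives gives $e^{\pm iA}=\dn u\pm ik\sn u$, that is, $\cos A=\dn u$ and $\sin A=k\sn u$.

Hence, as $t$ runs through $[0,2\pi]$, the point $(a,b)=(A(t+\pi/2),A(t))$ goes once anticlockwise round the oval $\cos a\cos b=k'$ in the square $(-\pi/2,\pi/2)^2$. Since $a=4\sum\chi_4(n)(\delta_n/n)\cos nt$, Parseval's identity shows that the enclosed area is
\[
\oint a\,db=16\pi\sum_{n\ge1}\frac{\chi_4(n)}{n}\,\delta_n^2.
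\]
Dividing by $\pi^2$ and using \eqref{eq:area} gives the first formula.

Now let $t=t_0+i\pi y/2$ with $t_0=0$ or $t_0=\pi/4$, so that $u=iK'/2$ or $u=(K+iK')/2$. By \eqref{eq:half},
\[
\cosh(2\Im A)=|\sin A|^2+|\cos A|^2=|k^2\sn^2u|+|1-k^2\sn^2u|
\]
equals $1+2k$ in the first case and $k+k'$ in the second. On the other hand,
\[
2\Im A=4\sum_{n\text{ odd}}\frac{\cos nt_0}{n}\cdot\frac{q^{n/4}-q^{3n/4}}{1+q^n}.
\]
We have $(x-x^3)/(1+x^4)=\sum_{m\ge1}\chi_8(m)x^m$, and $\cos(n\pi/4)=\chi_8(n)/\sqrt2$ for odd $n$. So $2\Im A$ equals $4E_0^{\chi_8,\chi_2}(y/4)$ in the first case and $2\sqrt2\,E_0^{\chi_8,\chi_8}(y/4)$ in the second. It is positive for large $y$, and hence for all $y$ because $\cosh(2\Im A)>1$. It remains to replace $y$ by $1/(4y)$.
\end{proof}

\section{The level curves of $R$}\label{sec:three}

We now carry out the same computation for $R$. Let $p=q^{1/2}$, $\omega=e^{2\pi i/3}$ and $\Phi(v)=1+v+v^2$. For $u,v\in\C^\times$ we define
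\[
\Theta(v)=\prod_{j\ge0}\Phi(q^{2j}v)\,\Phi(q^{2j+2}/v),\qquad
z(u)=u\,\frac{\Theta(p/u)}{\Theta(pu)}=u\prod_{m\ge1}\Bigl(\frac{\Phi(p^m/u)}{\Phi(p^mu)}\Bigr)^{\chi_4(m)},
\]
and we put
\[
r=z(p)=3p\prod_{n\ge1}\Phi(q^n)^{2(-1)^n}=3\,\frac{\eta_1^2\eta_6^4}{\eta_2^4\eta_3^2}.
\]

\begin{lem}\label{lem:z}
The functions $X=z(\omega u)/z(u)$ and $Y=z(\bar\omega u)/z(u)$ satisfy
\[
(1+X+Y)(1+1/X+1/Y)=r^2.
\]
\end{lem}

\begin{proof}
From $\Theta(q^2v)=v^{-2}\Theta(v)$ we get $z(q^2u)=z(u)$. Modulo $q^{2\Z}$, the function $z$ has simple zeros at $\omega^{\pm1}p$, simple poles at $\omega^{\pm1}/p$, and no other zeros or poles. So $z(u)+z(\omega u)+z(\bar\omega u)$ is a function on the elliptic curve $\C^\times/\langle q^2,\omega\rangle$ with at most one simple pole, and is therefore constant. Taking $u=p$ shows that the constant is $r$. Since $z(1/u)=1/z(u)$, the reciprocals of the three terms also sum to $r$. Multiplying the two sums gives the lemma.
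\end{proof}

\begin{prop}\label{prop:three}
The function $r$ decreases from $1$ to $0$ as $y$ goes from $0$ to $\infty$. We have
\[
\Prob(R\le r)=6\sqrt3\int_y^\infty W_3(v)\,dv,\qquad
\arccosh\frac{5-r^2}4=2E_0^{\lambda,\chi_2}\Bigl(\frac1{12y}\Bigr).
\]
\end{prop}

\begin{proof}
Put $x=e^{-2\pi/(12y)}$. The first assertion follows from \eqref{eq:eta}, which gives
\[
r=\frac{\eta_2^4\eta_{12}^2}{\eta_4^2\eta_6^4}\Bigl(\frac1{12y}\Bigr)=\prod_{3\nmid n}\Bigl(\frac{1-x^{2n}}{1+x^{2n}}\Bigr)^2.
\]

Next we compute the probability. We have
\[
1-R^2=-8\cos a\,\cos\frac{a+b}2\,\cos\frac{a-b}2.
\]
The subset $\{R<1\}$ of $(\R/2\pi\Z)^2$ thus consists of four triangles: $T=\{\pi/2<a<\pi-|b|\}$ and its images under the symmetries $a\mapsto-a$ and $(a,b)\mapsto(a+\pi,b+\pi)$ of $R$. On $T$ the function $\log(1-R^2)$ is strictly concave, and $R$ vanishes at $o=(2\pi/3,0)$. So $D=T\cap\{R\le r\}$ is a compact convex neighbourhood of $o$ with boundary $T\cap\{R=r\}$, and $\Prob(R\le r)=\operatorname{area}(D)/\pi^2$.

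Taking the logarithm of the product for $z$, we find $z(e^{it})=e^{i\varphi(t)}$ with
\[
\varphi(t)=t+4\sum_{n\ge1}\frac{\delta_n}{n}\cos\frac{2\pi n}3\,\sin nt.
\]
Define $a$ and $b$ by $b\pm a=\varphi(t\pm2\pi/3)-\varphi(t)$, that is,
\[
a=\frac{2\pi}3-\sqrt3\sum_{n\ge1}\chi_3(n)\frac{\delta_n}n\cos nt,\qquad
b=3\sum_{3\nmid n}\frac{\delta_n}n\sin nt.
\]
By Lemma \ref{lem:z} we have $R=r$ along this closed curve. For large $y$ the curve is $o+p(-\sqrt3\cos t,3\sin t)+O(p^2)$, so it lies in $T$ and winds once clockwise round $o$. Since $0<r<1$, it never meets $o$ or the boundary of $T$, so by continuity the same holds for every $y$. Parseval's identity now gives
\[
\operatorname{area}(D)=\oint b\,da=3\sqrt3\,\pi\sum_{n\ge1}\frac{\chi_3(n)}n\,\delta_n^2,
\]
and the formula for $\Prob(R\le r)$ follows from \eqref{eq:area}.

Finally we apply Lemma \ref{lem:z} at $u=-p$. We have $\Phi(-1)=1$, $\omega\Phi(-\bar\omega)=-2$ and $\Phi(-\omega v)\Phi(-\bar\omega v)/\Phi(-v)^2=(1+v)^3/(1+v^3)$. Hence $X=-\rho$, where
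\[
\rho=-\omega\,\frac{\Theta(-\bar\omega)\,\Theta(-q)}{\Theta(-1)\,\Theta(-\omega q)}
=2\prod_{n\ge1}\Bigl(\frac{(1+q^n)^3}{1+q^{3n}}\Bigr)^{(-1)^n}
=2\,\frac{\eta_1^3\eta_4^6\eta_6^3}{\eta_2^9\eta_3\eta_{12}^2},
\]
and $Y=\overline X=-\rho$. So $r^2=(1-2\rho)(1-2/\rho)$, which means that $(5-r^2)/4=\cosh\log\rho$. Here $\rho>1$, because $r<1$ excludes $\rho=1$, and $\rho\to2$ as $y\to\infty$. By \eqref{eq:eta},
\[
\rho=\frac{\eta_2^3\eta_3^6\eta_{12}^3}{\eta_1^2\eta_4\eta_6^9}\Bigl(\frac1{12y}\Bigr)
=\prod_{m\ge1}\Bigl(\frac{1+x^m}{1-x^m}\Bigr)^{\lambda(m)}.
\]
Taking logarithms gives $\log\rho=2E_0^{\lambda,\chi_2}(1/(12y))$.
\end{proof}

\section{Calculation}\label{sec:calculation}

We can now prove Theorem \ref{thm:main}.

\subsection{The measures of $P_1$, $P_2$, $P_5$ and $P_6$}

By Propositions \ref{prop:four} and \ref{prop:three}, the law of $C$ is the image of $32W_4(y)\,dy$ under $y\mapsto k'$, and the law of $R$ on $(0,1)$ is the image of $6\sqrt3\,W_3(y)\,dy$ under $y\mapsto r$. In particular $W_N$ is integrable, so we may let $s$ decrease to $3$ in
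\[
\int_0^\infty W_N(y)\,y^{s-1}dy=(2\pi)^{-s}\Gamma(s)L(\chi_N,s)(1-2^{3-s})\zeta(s-2).
\]
With the classical values $L(\chi_4,3)=\pi^3/32$ and $L(\chi_3,3)=4\pi^3/(81\sqrt3)$, this gives
\begin{equation}\label{eq:log2}
\int_0^\infty W_4(y)\,y^2dy=\frac{\log2}{128},\qquad\int_0^\infty W_3(y)\,y^2dy=\frac{\log2}{81\sqrt3}.
\end{equation}

Each of the following computations has three steps. The first combines Lemma \ref{lem:Jensen} with Proposition \ref{prop:four} or \ref{prop:three}. The second applies Lemmas \ref{lem:RZ}, \ref{lem:Fricke} and \ref{lem:products} in turn. The third uses \eqref{eq:Lambda} and \eqref{eq:log2}. We obtain
\begin{align*}
2m(P_1)=m(P_2)&=128\int_0^\infty W_4(y)\,E_0^{\chi_8,\chi_2}\Bigl(\frac1{16y}\Bigr)dy\\
&=1024\sqrt2\int_0^\infty f_8(2y)\,y^2dy\\
&=8\Lambda(f_8,0),\displaybreak[2]\\[1ex]
m(P_6)-\log2&=128\sqrt2\int_0^\infty W_4(y)\,E_0^{\chi_8,\chi_8}\Bigl(\frac1{16y}\Bigr)dy\\
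&=2048\int_0^\infty\bigl(f_{16}(2y)-4W_4(4y)\bigr)y^2dy\\
&=4\Lambda(f_{16},0)-\log2,\displaybreak[2]\\[1ex]
m(P_5)-\log2&=12\sqrt3\int_0^\infty W_3(y)\,E_0^{\lambda,\chi_2}\Bigl(\frac1{12y}\Bigr)dy\\
&=36\sqrt3\int_0^\infty\bigl(f_{12}(y)-W_3(y)-W_3(2y)\bigr)y^2dy\\
&=\frac32\Lambda(f_{12},0)-\frac{\log2}2.
\end{align*}

\subsection{The measures of $P_3$ and $P_4$}

The Fourier series $\log(2\sin t)=-\sum_{n\ge1}\cos(2nt)/n$ gives
\begin{equation}\label{eq:logsine}
\int_0^{\pi/2}\log(2\sin t)\,dt=0,\qquad\int_0^{\pi/2}t\log(2\sin t)\,dt=\frac{7\zeta(3)}{16}.
\end{equation}
For $P_4$ we recall the usual proof of Smyth's formula. Replacing $Y$ by $YZ$ and applying Jensen's formula shows that $m(1+X+Y+Z)$ is the mean of $\log\max(|1+X|,|1+Y|)$. This is the mean of $\log(2\sin\max(a,b))$ over $(a,b)\in[0,\pi/2]^2$. By Lemma \ref{lem:Jensen},
\[
m(P_4)=\frac{16}{\pi^2}\int_0^{\pi/2}t\log(2\sin t)\,dt=\frac{7\zeta(3)}{\pi^2}.
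\]

For $P_3$, put $g(t)=\int_0^{\pi/2}\log(1+\sin t\cos b)\,db$ and $h(t)=\frac t2\cot\frac t2$. For $0<t<\pi/2$ we have $\int_0^{\pi/2}db/(1+\sin t\cos b)=(\frac\pi2-t)/\cos t$, hence
\[
g'(t)=\cot t\,\Bigl(\frac\pi2-\frac{\pi/2-t}{\cos t}\Bigr)=\frac{t}{\sin t}-\frac\pi2\tan\frac t2=h(t)-h(\pi-t).
\]
Since $g(0)=0$, two integrations by parts and the substitution $t=2v$ give
\[
\int_0^{\pi/2}g(t)\,dt=\int_0^{\pi/2}\Bigl(\frac\pi2-t\Bigr)g'(t)\,dt
=\int_0^\pi\Bigl(\frac\pi2-t\Bigr)h(t)\,dt=\int_0^{\pi/2}(8v-\pi)\log\sin v\,dv.
\]
By \eqref{eq:logsine} this equals $\frac72\zeta(3)-\frac{\pi^2}2\log2$. Lemma \ref{lem:Jensen} then yields
\[
m(P_3)=\log4+\frac2{\pi^2}\int_0^{\pi/2}g(t)\,dt=\frac{7\zeta(3)}{\pi^2}+\log2.
\]
This completes the proof of Theorem \ref{thm:main}.\qed

\end{document}
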